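# A short proof of the classification of ind-varieties of generalized flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fresse and Penkov proved that, up to duality and two exceptions, an ind-variety of (possibly isotropic) generalized flags determines its flag. Their proof rests on the classification of linear embeddings of Grassmannians and flag varieties. We give a short proof that uses only linear algebra and textbook facts about finite-dimensional flag varieties.

## 1. Introduction

We work over $\mathbb C$. Ind-varieties of generalized flags were introduced by Dimitrov and Penkov [DP], and we recall them in §2. They are of *general*, *orthogonal* or *symplectic* type. The last two types are called *isotropic*.

**Theorem** (Fresse–Penkov [FP, Theorems 2.5, 5.1, 5.2]). *Let $X$ and $X'$ be the ind-varieties attached to generalized flags $\mathcal F$ and $\mathcal F'$. Then $X\cong X'$ if and only if, possibly after exchanging $X$ and $X'$, one of the following holds.*

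* **(a)** *The types agree, and $\mathcal F'$ is isomorphic to $\mathcal F$ or to the dual flag $\mathcal F^\perp$. (In the isotropic types $\mathcal F^\perp=\mathcal F$, and isomorphisms of flags must preserve the forms.)*
* **(b)** *$X$ is the ordinary ind-Grassmannian of a subspace of dimension or codimension $1$, and $X'$ is the symplectic ind-Grassmannian of a subspace of dimension $1$.*
* **(c)** *$X$ and $X'$ are the orthogonal ind-Grassmannians of subspaces $F$ and $F'$ with $\dim F^\perp/F=1$ and $F'^\perp=F'$.*

**Previous work.** The only earlier proof I know is that of [FP]. It interlaces exhaustions of $X$ and $X'$, shows that the resulting embeddings are "standard extensions", and assembles the corresponding linear maps. This uses the Penkov–Tikhomirov theorems on linear embeddings ([PT1, Theorem 1] and [PT2, Theorem 4.2]). Pairs of different types, and orthogonal flags containing a maximal isotropic subspace, need separate arguments. These use the classification of ind-Grassmannians [PT1, Theorem 2], completed in [FP, Proposition 5.3] with results of Landsberg and Manivel [LM]. The theory of linear embeddings has since been extended in [PTs].

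**What is new.** The theorem is not new, but the proof is. It uses none of the results just listed and classifies no embeddings. It has three steps.

1. The indecomposable globally generated line bundles on $X$ correspond to the cuts of the flag, including cuts that are not members of the flag. Hence every isomorphism descends to the associated Grassmannians and preserves incidence (§3).
2. Grassmannians are told apart by one calculation: the set of points collinear with two given points (§4). This reproves the non-isomorphism statements of [PT1, Theorem 2] and [FP, Proposition 5.3].
3. Incidence recovers the order of the cuts and the dimensions between them (§5).

Picard groups of these ind-varieties were computed in [DP], and their generators are also used in [PT2] and [FP]. Projecting to Grassmannians is suggested in [FP]. Studying Grassmannians through their lines goes back to Chow [C] and is used in [PT1]. Shadows and common neighbours are standard tools of incidence geometry [T], [S].

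**Facts used.** Besides Witt's theorem and the splitting of vector bundles on $\mathbb P^1$, we use the following finite-dimensional facts (see [FH] and [J, Part II]).

* **(F1)** Let $G$ be simple and simply connected, and let $P$ be a parabolic subgroup. Line bundles on $G/P$ correspond to characters of $P$, and globally generated ones to dominant characters. The latter form a free commutative monoid $M(G/P)$. Its basis consists of the pullbacks of the very ample generators $\mathcal O(1)$ of $\operatorname{Pic}G/Q$, for the maximal parabolics $Q\supset P$. The projections $G/P\to G/Q$ are Zariski locally trivial with connected fibres.
* **(F2)** On a classical Grassmannian of Picard number one, the Plücker bundle is $\mathcal O(1)$, except on a spinor variety, where it is $\mathcal O(2)$. (A spinor variety is a connected component of the variety of maximal isotropic subspaces of an orthogonal space.) The lines on an ordinary Grassmannian are the pencils $\{z: H\subsetneq z\subsetneq K\}$ with $\dim K/H=2$.
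* **(F3)** Two maximal isotropic subspaces of an even-dimensional orthogonal space lie in the same component if and only if their intersection has even codimension in them. Intersecting with a nondegenerate hyperplane maps each component isomorphically onto the spinor variety of the hyperplane.

## 2. Definitions, and proof of sufficiency

**Flags.** Let $V$ have a countably infinite basis $E$. A generalized flag $\mathcal F$ compatible with $E$ amounts to a partition of $E$ into a totally ordered set of nonempty blocks. Each block $B$ gives two members of $\mathcal F$: the span of the blocks $<B$, and the span of the blocks $\le B$. We assume there are at least two blocks, since otherwise $X$ is a point.

In general type, write the blocks as $E_i$, $i\in I$. The dual flag $\mathcal F^\perp$ is given by the dual basis, with the blocks in the opposite order.

In the isotropic types, $V$ has a nondegenerate symmetric or alternating form $\omega$. The basis has an involution $e\mapsto\bar e$ with at most one fixed point, and $\omega(e,f)\ne0$ exactly when $f=\bar e$. The involution permutes the blocks and reverses their order. So the blocks are $E_i$ ($i\in I$), then possibly a middle block $E_0=\bar E_0$, and then the $\bar E_i$ in the opposite order. Put $m=|E_0|$, with $m=0$ if there is no middle block. As in [FP], we require $m\neq2$ in orthogonal type: a flag with $m=2$ is first refined by adding a maximal isotropic subspace.

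Put $d(i)=|E_i|\in\{1,2,\dots,\infty\}$. Within each type, *flags are classified by the weighted ordered set $(I,d)$, together with $m$ in the isotropic types.* To see this, match the blocks and rescale, noting that $\langle E_0\rangle$ has an orthonormal or a symplectic basis.

**Ind-varieties.** Exhaust $E$ by an increasing sequence of finite sets, stable under the involution if there is one, and let $V_n$ be their spans. Let $G_n=SL(V_n)$, $SO(V_n)$ or $Sp(V_n)$ act on $V$, fixing the remaining basis vectors. The ind-variety of [DP] is the union of flag varieties
$$X=\bigcup_n X_n,\qquad X_n=G_n\mathcal F .$$
(In orthogonal type with $m=0$, the isotropic flags commensurable with $\mathcal F$ form two connected components, exchanged by a reflection. We keep one.)

A morphism $X\to X'$ is a map that sends each $X_n$ by a morphism into some $X'_{n'}$. The exhaustion is therefore immaterial, and we always take $n$ large. The dimension of a closed subset $Z$ is $\sup_n\dim (Z\cap X_n)$.

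**Proof of sufficiency.** (a) An isomorphism of flags $\phi:V\to V'$ induces $X\cong X'$ provided each $\phi G_n\phi^{-1}$ lies in some $G'_{n'}$, and likewise for $\phi^{-1}$. In general type we ensure this by choosing $\phi$ with $\phi E=E'$. In the isotropic types it is automatic, since $G_n$ acts trivially on $V_n^\perp$. Taking annihilators identifies the ind-varieties of $\mathcal F$ and $\mathcal F^\perp$.

(b) Every one-dimensional subspace of a symplectic space is isotropic. Now apply (a).

(c) Here $E_0=\{e_0\}$. Form $V\oplus\mathbb Cu$ with $u\perp V$ and $\omega(u,u)=-\omega(e_0,e_0)$, and replace $e_0$ in the basis by $e_0\pm u$. By (a), we may take $F'=F\oplus\mathbb C(e_0+u)$. By (F3), the map
$$X'\to X,\qquad z\mapsto z\cap V\tag{1}$$
is an isomorphism at every finite level. ∎

## 3. Isomorphisms descend to Grassmannians

For an initial segment $c\subseteq I$, put $F_c=\langle E_i:i\in c\rangle$. This space need not belong to $\mathcal F$. The chain of all $F_c$ determines $(I,d)$: the elements of $I$ correspond to pairs of consecutive members, and $d$ gives the dimensions of their quotients.

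The *nodes* of $X$ are the spaces $F_c\ne0,V$, with one modification. Call $X$ *forked* if it is orthogonal, $m=0$, and $I$ has a last element $t$ whose block is a single vector $e$. In that case we replace the node $F_{I\setminus\{t\}}$ by $F_{I\setminus\{t\}}\oplus\mathbb C\bar e$. This is the maximal isotropic space, other than $F_I$, that contains it. Thus the nodes form a chain, except that a forked $X$ has two maximal nodes.

In the isotropic types put $m_U=\dim U^\perp/U$. No orthogonal node has $m_U=2$. The orthogonal nodes with $m_U\le1$ are called *spinor* nodes.

Each node $U$ gives an ind-Grassmannian and a projection
$$\Gamma_U=\bigcup_nG_nU,\qquad \pi_U:X\to\Gamma_U,\quad g\mathcal F\mapsto gU .$$
For large $n$, the Grassmannian $G_nU$ has Picard number one. Its points have the form $x=x_n\oplus U^n$, where $x_n\subset V_n$ and $U^n$ is spanned by the basis vectors of $U$ outside $V_n$. So any calculation with finitely many points is finite-dimensional linear algebra.

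Points $x\in\Gamma_U$ and $y\in\Gamma_T$ are *incident* if they are images of the same point of $X$. When $U\subset T$, this means $x\subset y$.

**Lemma.** *Let $\varphi:X\to X'$ be an isomorphism. There are a bijection $U\mapsto U'$ between the nodes and isomorphisms $\varphi_U:\Gamma_U\to\Gamma_{U'}$ with $\varphi_U\pi_U=\pi_{U'}\varphi$. In particular, the maps $\varphi_U$ and their inverses preserve incidence.*

*Proof.* The monoid $M(X)=\varprojlim M(X_n)$ is contravariantly functorial in $X$. We show that its *atoms*, the nonzero elements that are not sums of two nonzero elements, are exactly the classes $L_U=\pi_U^*\mathcal O(1)$.

Write the characters in (F1) in the usual coordinates, indexed by the basis vectors in the blocks $E_i$, $i\in I$. They are constant on each block, and restriction from $X_{n+1}$ to $X_n$ forgets coordinates. By the usual description of dominant weights, $M(X)$ consists of the nonincreasing functions $\lambda$ on $I$ of the following kinds.

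* In general type, $\lambda$ is integer valued and is taken modulo constants.
* In symplectic type, and in orthogonal type with $m\ge3$, it has values in $\mathbb Z_{\ge0}$.
* In orthogonal type with $m\le1$, its values lie all in $\mathbb Z$ or all in $\frac12+\mathbb Z$, and $\lambda\ge0$. If $X$ is forked, the condition $\lambda\geq0$ is replaced by $\lambda(i)\ge|\lambda(t)|$ for $i<t$.

For the last item, recall that only the last coordinate of a dominant weight of type D can be negative, and then it differs from the preceding one. A fixed basis vector can play this role for all large $n$ only if $X$ is forked.

If $U=F_c$ is not a spinor node, then $L_U$ is the indicator function of $c$. If $F_I$ is a spinor node, its class $L_+$ is the constant $\frac12$. In the forked case, the class $L_-$ of the other spinor node equals $\frac12$ on $I\setminus\{t\}$ and $-\frac12$ at $t$. All these classes are distinct.

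We claim that *every nonzero $\lambda\in M(X)$ lies in $L_U+M(X)$ for some node $U$.* Let $J=I\setminus\{t\}$ if $X$ is forked, and $J=I$ otherwise. Suppose $\lambda(i)>\lambda(j)$ for some $i,j\in J$. Then $c=\{a\in I:\lambda(a)\ge\lambda(i)\}$ gives a non-spinor node $U=F_c$, and $\lambda-L_U\in M(X)$. Otherwise $\lambda$ is a constant $p$ on $J$, so the type is isotropic. If $X$ is not forked, $\lambda$ is a positive multiple of $L_{F_I}$. If $X$ is forked, $\lambda=(p+\lambda(t))L_++(p-\lambda(t))L_-$, with coefficients in $\mathbb Z_{\geq 0}$. This proves the claim.

By the claim, every atom is some $L_U$. If $L_U$ were not an atom, the claim would give $L_U\in L_S+L_T+M(X)$ for some nodes $S,T$. This is impossible, because for large $n$ all three classes restrict to basis elements of $M(X_n)$.

So the equation $\varphi^*L_{U'}=L_U$ defines a bijection of nodes. On $X_n$, the map $\pi_{U'}\varphi$ pulls an ample bundle back to $L_U$. This bundle is trivial on the fibres of $\pi_U:X_n\to G_nU$, which are connected and projective. Hence $\pi_{U'}\varphi$ is constant on these fibres. Since $\pi_U$ has local sections, $\pi_{U'}\varphi$ descends to a morphism on $G_nU$. These morphisms are compatible and define $\varphi_U$. The same construction for $\varphi^{-1}$ gives its inverse. ∎

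## 4. Telling Grassmannians apart

Write $A(k,l)$ for the ordinary Grassmannian of a subspace $U$ of dimension $k\geq1$ and codimension $l\geq1$. Here we also allow $k+l<\infty$. Write $C(k,m)$ and $O(k,m)$ for the symplectic and orthogonal Grassmannians with $\dim U=k\geq 1$ and $m_U=m$. For these we assume $k+m=\infty$, and $m\ne2$ for $O(k,m)$.

**Proposition.** *These Grassmannians are pairwise non-isomorphic, apart from the identifications generated by*
$$A(k,l)\cong A(l,k),\qquad C(1,\infty)\cong A(1,\infty),\qquad O(\infty,1)\cong O(\infty,0).$$

*Proof.* Discard $C(1,\infty)$ and $O(\infty,1)$, and put $S=O(\infty,0)$. In this proof, "case $O$" means $O(k,m)$ with $m\ge3$.

An isomorphism preserves $\mathcal O(1)$, the generator of the monoid $M$. It therefore preserves *lines*, the irreducible curves of degree one. Call two points *collinear* if they are equal or lie on a line. Let $N(x,y)$ be the set of points collinear with both $x$ and $y$. We recover the Grassmannian from these sets.

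*Step 1: collinearity.* Consider the metric $\delta(x,y)=\dim x/(x\cap y)$. In cases $A$ and $C$, (F2) shows that $x,y$ are collinear exactly when $\delta(x,y)\le1$. In case $O$ one needs in addition $x\perp y$, so that the whole pencil is isotropic.

In case $S$, $\delta$ is even, and $x,y$ are collinear exactly when $\delta(x,y)\le2$. Indeed, on a line in $G_nU$ the tautological subbundle of $V_n\otimes\mathcal O$ has degree $-2$. All but at most two of its line summands are therefore trivial, hence constant, which gives $\delta\le2$. Conversely, if $\delta(x,y)=2$, the points containing $x\cap y$ form one ruling of a quadric surface. This is a Plücker conic, and so a line of $S$.

We will also use the following observation.

$(*)$ *If $\delta(x,y)=1$ and $\delta(x,z),\delta(y,z)\le1$, then $z\supset x\cap y$ or $z\subset x+y$.*

Indeed, if $z\not\subset x+y$, the hyperplanes $z\cap x$ and $z\cap y$ of $z$ coincide, and so both equal $x\cap y$.

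*Step 2: non-collinear pairs.* Let $x,y$ be non-collinear with $N(x,y)\neq\emptyset$, and put $R=x\cap y$. Let $h=2$ in case $S$, and $h=1$ otherwise. Then either $\delta(x,y)=2h$, or we are in case $O$ with $\delta(x,y)=1$ and $x\not\perp y$.

In the second situation, the only isotropic hyperplanes of $x+y$ are $x$ and $y$. By $(*)$, $N(x,y)$ is the quadric of isotropic lines in the nondegenerate $m$-dimensional space $(x+y)^\perp/R$. It has dimension $m-2$.

Now let $\delta(x,y)=2h$. For $z\in N(x,y)$, the spaces $u=z\cap x$ and $v=z\cap y$ have codimension at most $h$ in $z$, and $u\cap v\subset R$. Counting dimensions gives
$$z=u+v,\qquad R\subset u\subset x,\quad R\subset v\subset y,\qquad \dim u/R=\dim v/R=h .$$
In the isotropic cases, let $\beta$ be the pairing of $x/R$ with $y/R$ induced by $\omega$. The pairs $(u,v)$ that give points of $N(x,y)$ are as follows.

* Case $A$: all pairs. So $N(x,y)$ has dimension $2$.
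* Case $C$: those with $u\perp v$. The dimension is $1$ if $\beta\ne0$, and $2$ if $\beta=0$.
* Case $O$: those with $u\perp y$ and $v\perp x$. So $\beta$ is degenerate. The dimension is $0$ if $\beta$ has rank one, and $2$ if $\beta=0$. The latter requires $m\ge4$, since $(x+y)/x$ is then an isotropic plane in $x^\perp/x$.
* Case $S$: here $\beta$ is nondegenerate, $u/R$ is any plane in the four-dimensional space $x/R$, and $v=y\cap u^\perp$. The dimension is $4$.

Let $D$ be the set of dimensions of the nonempty sets $N(x,y)$ with $x,y$ non-collinear. We obtain:

| Grassmannian | $\min D$ |
|---|---|
| $A(k,l)$ with $\min(k,l)=1$ | $D$ is empty |
| $O(k,m)$ with $k\ge2$, $m\ge3$ | $0$ |
| $C(k,m)$ with $k\ge2$ | $1$ |
| $A(k,l)$ with $k,l\ge2$ | $2$ |
| $S$ | $4$ |
| $O(1,\infty)$ | $\infty$ |

To realize the values $0,1,2$, take $x=U$ and obtain $y$ by replacing two basis vectors $e_1,e_2\in U$. In case $O$, replace them by $\bar e_1$ and an isotropic basis vector in $U^\perp\setminus U$. In case $C$, use $\bar e_1,\bar e_2$. In case $A$, use two basis vectors outside $U$. To realize $4$ in case $S$, replace four basis vectors $e$ by $\bar e$. Replacing just one $e$ by $\bar e$ realizes $m-2$ in case $O$.

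So Grassmannians in different rows are not isomorphic. Moreover, in case $O$ we recover $m$ from $\max D=m-2$.

*Step 3: collinear pairs.* The first row consists of projective spaces, which are determined by their dimension. Only the second, third and fourth rows remain. Let $x\ne y$ be collinear, and put $H=x\cap y$ and $K=x+y$. By $(*)$, $N(x,y)$ is the union of two irreducible sets that meet in the line $xy$:

| | points inside $K$ | points containing $H$ |
|---|---|---|
| $A(k,l)$ | $\mathbb P^k$ | $\mathbb P^l$ |
| $C(k,m)$ | $\mathbb P^k$ if $x\perp y$; otherwise the line $xy$ | $\mathbb P(H^\perp/H)=\mathbb P^{m+1}$ |
| $O(k,\infty)$ | $\mathbb P^k$ | the infinite-dimensional quadric in $\mathbb P(K^\perp/H)$ |

In case $A$, the two components give $k$ and $l$ up to order. In case $C$, collinear pairs with $x\not\perp y$ exist, so $m+1$ is the least dimension of such a set $N(x,y)$.

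It remains to find $k$ in cases $C$ and $O$. If $m<\infty$, then $k=\infty$. If $m=\infty$, collinear pairs with $x\perp y$ exist, so $k$ is the least dimension of an irreducible component of such a set. ∎

## 5. Proof of necessity

Let $\varphi:X\to X'$ be an isomorphism, and let $U\mapsto U'$ be the bijection of the Lemma. If there is only one node, then $X$ and $X'$ are Grassmannians, and the Proposition gives (a), (b) or (c). We assume there are at least two nodes and prove (a).

The types of $X$ and $X'$ agree. Indeed, by the Proposition, an orthogonal Grassmannian is not isomorphic to one of another type. Also, a symplectic ind-variety with at least two nodes has a node of dimension at least $2$, whose Grassmannian is not isomorphic to an ordinary one.

For nodes $U\ne T$, the *shadow* $\Gamma_{U|T}$ is the closed ind-subvariety of $\Gamma_U$ formed by the points incident to a fixed point of $\Gamma_T$. By homogeneity, its isomorphism class does not depend on that point. The Lemma gives
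$$\Gamma_U\cong\Gamma_{U'},\qquad \Gamma_{U|T}\cong\Gamma_{U'|T'}.\tag{2}$$
In every type,
$$\Gamma_{U|T}\cong A(\dim U,\dim T/U)\qquad\text{if }U\subsetneq T.\tag{3}$$

### General type

*The order.* Let $U_1,U_2,U_3$ be distinct nodes. Then $U_2$ lies between $U_1$ and $U_3$ if and only if the following holds: whenever $x_1\in\Gamma_{U_1}$ and $x_3\in\Gamma_{U_3}$ are incident to a common point of $\Gamma_{U_2}$, they are incident to each other.

One direction is transitivity of inclusion. For the other, say $U_1\subset U_3$ and $U_2$ is not between them. Choose basis vectors $e\in U_1$ and $f\notin U_3$ that lie both inside or both outside $U_2$. Let $g$ send $e\mapsto f$ and $f\mapsto-e$, fixing the other basis vectors. Then $gU_2=U_2$. So $gU_1$ and $U_3$ are both incident to $U_2$, but $gU_1\not\subset U_3$.

Hence $U\mapsto U'$ preserves betweenness, and is therefore increasing or decreasing. Replacing $\mathcal F'$ by its dual reverses the chain of nodes, so we may assume it is increasing.

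*The dimensions.* Let $U\subsetneq T$ be nodes. Put
$$(k,r,l)=(\dim U,\ \dim T/U,\ \dim V/T),$$
and define $(k',r',l')$ likewise. Apply (2) and the Proposition to $\Gamma_{U|T}$, $\Gamma_{T|U}$ and $\Gamma_U$. This gives equalities of multisets
$$\{k,r\}=\{k',r'\},\qquad\{r,l\}=\{r',l'\},\qquad\{k,r+l\}=\{k',r'+l'\}.$$
Suppose $r\ne r'$. The first two equalities give $k=l=r'$ and $k'=l'=r$. The third then reads $\{r',r+r'\}=\{r,r+r'\}$, which forces $r=r'$, a contradiction. So $r=r'$, and hence $k=k'$ and $l=l'$.

Thus the chains of all $F_c$ for $X$ and $X'$ are isomorphic, with the same dimensions of quotients. So $(I,d)\cong(I',d')$, which proves (a).

### Isotropic types

By (2) and the Proposition, $\dim U=\dim U'$ for every node. Also $m_U=m_{U'}$, unless both are spinor nodes. We need one more observation.

$(**)$ *If $U\subsetneq T$ and $x,y\in\Gamma_T$ satisfy $\delta(x,y)\le\dim T/U$, then $x\cap y$ is the union of the points of $\Gamma_U$ that it contains.*

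Indeed, for large $n$ we have $\dim (x_n\cap y_n)\ge\dim (U\cap V_n)\ge1$. Every subspace $w_n\subset x_n\cap y_n$ of dimension $\dim(U\cap V_n)$ then gives a point $w_n\oplus U^n\subset x\cap y$.

*The order.* We show that $U\subsetneq T$ implies $U'\subsetneq T'$. The converse follows by using $\varphi^{-1}$.

In symplectic type, $(**)$ shows that any two collinear points of $\Gamma_T$ are incident to a common point of $\Gamma_U$. The same then holds for $T'$ and $U'$. This rules out $T'\subset U'$, because $\Gamma_{T'}$ has collinear points that are not orthogonal to each other.

In orthogonal type, $m_U\ge m_T+2$ and $m_U\neq 2$, so $m_{U'}=m_U\ge3$. Hence $U'$ is comparable with every node. Suppose $T'\subsetneq U'$. Then $m_{T'}\ge m_{U'}\ge3$, so
$$m_T=m_{T'}\ge m_U\ge m_T+2 .$$
Thus $m_T=\infty$ and $\Gamma_{T|U}\cong O(\dim T/U,\infty)$. But $\Gamma_{T'|U'}$ is an ordinary Grassmannian by (3). This contradicts (2) and the Proposition.

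*The dimensions.* For $U\subsetneq T$, the Proposition and (2), (3) now give $\dim T/U=\dim T'/U'$. So the posets of nodes are isomorphic, with the same dimensions of nodes and of quotients. In particular, $X$ is forked exactly when $X'$ is.

In the forked case, replace one maximal node, and its image, by the intersection of the two maximal nodes. On both sides this intersection is a hyperplane of the replaced node and contains all non-maximal nodes. In all cases, after adjoining $0$, we obtain an isomorphism between the chains of all $F_c$ that preserves the dimensions of quotients. Hence $(I,d)\cong(I',d')$.

*The middle block.* For a maximal node $T$ we have $m=m_T$ and $m'=m_{T'}$. So $m=m'$, unless the type is orthogonal and, say, $m=1$ and $m'=0$. We rule this out.

Since $m=1$, $X$ is not forked, so there is a node $U\subsetneq T$. We have $\dim T'/U'\ge2$, because $2\dim T'/U'=m_{U'}\neq2$.

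Choose $x,y\in\Gamma_T$ with $\delta(x,y)=2$. Their preimages under (1) are at distance at most $3$, hence at distance $2$ by parity. So $x$ and $y$ are collinear. Their images $x',y'$ under $\varphi_T$ are therefore collinear, and $\delta(x',y')=2$.

Let $Z=\{z\in\Gamma_T:z\supset x\cap y\}$. This is the variety of isotropic planes in the five-dimensional space $(x\cap y)^\perp/(x\cap y)$, so $\dim Z=3$. Each $z\in Z$ is incident to every point of $\Gamma_U$ that is incident to both $x$ and $y$. By the Lemma, $\varphi_T(z)$ contains every point of $\Gamma_{U'}$ contained in $x'\cap y'$. By $(**)$, it contains $x'\cap y'$.

But the points of $\Gamma_{T'}=O(\infty,0)$ containing $x'\cap y'$ form a line, by Step 1 of §4. A line cannot contain the threefold $\varphi_T(Z)$.

Hence $m=m'$, so $\mathcal F\cong\mathcal F'$. This completes the proof of the Theorem. ∎

## References

[C] W.-L. Chow, *On the geometry of algebraic homogeneous spaces*, Ann. of Math. 50 (1949), 32–67.

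[DP] I. Dimitrov and I. Penkov, *Ind-varieties of generalized flags as homogeneous spaces for classical ind-groups*, Int. Math. Res. Not. 2004, no. 55, 2935–2953; arXiv:math/0403471.

[FH] W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991.

[FP] L. Fresse and I. Penkov, *On isomorphisms of ind-varieties of generalized flags*, arXiv:2404.03928.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[LM] J. M. Landsberg and L. Manivel, *On the projective geometry of rational homogeneous varieties*, Comment. Math. Helv. 78 (2003), 65–100.

[PT1] I. Penkov and A. S. Tikhomirov, *Linear ind-Grassmannians*, arXiv:1310.8054.

[PT2] I. Penkov and A. S. Tikhomirov, *An algebraic-geometric construction of ind-varieties of generalized flags*, arXiv:1910.12005.

[PTs] I. Penkov and V. Tsanov, *Linear embeddings of grassmannians and ind-grassmannians*, arXiv:2503.19511.

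[S] E. Shult, *Points and Lines: Characterizing the Classical Geometries*, Springer, 2011.

[T] J. Tits, *Buildings of Spherical Type and Finite BN-Pairs*, Lecture Notes in Math. 386, Springer, 1974.
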